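\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Kdim}{Kdim}
\newcommand{\fmod}{\mathsf{mod}}
\newcommand{\Prod}{\mathsf{Prod}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
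\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}

\title{Noetherian hearts in cosilting theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cosilting module, $\Sigma$-pure-injective, torsion pair, noetherian heart, stability condition}
\subjclass[2020]{16G10, 16G20, 18E40, 18G80}

\begin{abstract}
For any finite dimensional algebra over an algebraically closed field, we classify the $\Sigma$-pure-injective cosilting modules, that is, the cosilting modules whose heart is locally noetherian. Each of them is assembled from finitely many integral stability conditions along a chain of ring epimorphisms. It follows that there are only countably many up to equivalence, that their hearts have finite Krull dimension, and that a large one exists precisely when the $g$-vector fan misses a lattice point. For a quiver with $n$ vertices the Krull dimension is at most $n/2$, and this bound is sharp.
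\end{abstract}

\maketitle

\section{Introduction}
Finiteness properties of the heart of a t-structure are reflected by purity properties of the associated cosilting object. Angeleri H\"ugel, Marks and Vit\'oria proved in \cite[Theorem 3.6]{AMV} that the heart is a Grothendieck category exactly when the cosilting object is pure-injective. For cosilting modules this condition is automatic, and the next one to consider is $\Sigma$-pure-injectivity. By a theorem of Colpi, Mantese and Tonolo \cite{CMT}, it corresponds to the heart being locally noetherian. The basic example is the module of Reiten and Ringel \cite{RR} over the Kronecker algebra, whose heart is the category of quasi-coherent sheaves on the projective line.

Over a finite dimensional algebra $A$, cosilting modules correspond to torsion classes of finite dimensional modules. An explicit list of all of them is out of reach, since every subset of a family of pairwise orthogonal bricks generates a different torsion class. We show that the $\Sigma$-pure-injective ones can nevertheless be listed for every $A$, whatever its representation type. The building blocks are the torsion classes $\Tcal_\theta$ attached to King's integral weights $\theta$. They do not suffice on their own: inside the category of $\theta$-semistable modules, one may pass to the modules over another finite dimensional algebra and choose a new weight there. We call the resulting data a \emph{tower}. Below, $\Ucal*\Vcal$ is the class of modules having a submodule in $\Ucal$ with quotient in $\Vcal$, and a cosilting module is \emph{large} if it is not equivalent to a finite dimensional one.

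\medskip

\textbf{Theorem} (Theorem \ref{main}, Corollaries \ref{countable} and \ref{E-finite})
\textit{Let $A$ be a finite dimensional algebra over an algebraically closed field, and let $C$ be a cosilting $A$-module with torsion class $\Tcal$ in $\fmod(A)$. The following conditions are equivalent.
\begin{enumerate}
\item $C$ is $\Sigma$-pure-injective;
\item the heart of $C$ is locally noetherian of finite Krull dimension;
\item there are epimorphisms of finite dimensional algebras $A=A_0\to A_1\to\cdots\to A_m$ and integral weights $\theta_i$ of $A_i$ such that
$$\Tcal=\Tcal_{\theta_0}*\Tcal_{\theta_1}*\cdots*\Tcal_{\theta_m}$$
and, for $1\leq i\leq m$, the simple $A_i$-modules are $\theta_{i-1}$-stable and $DA_i$ is an Ext-injective object of the subcategory $\Tcal_{\theta_i}*\cdots*\Tcal_{\theta_m}$ of $\fmod(A_{i-1})$.
\end{enumerate}
Such modules fall into countably many equivalence classes. There is a large one if and only if some integral weight lies outside the $g$-vector fan of $A$.}

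\medskip

The tower also gives a list of the indecomposable injective objects of the heart (Theorem \ref{spectrum}). For a quiver with $n$ vertices, the algebras $A_i$ are described by finite sets of exceptional stable representations, and the heart has Krull dimension at most $n/2$ (Theorem \ref{hereditary}). The bound is attained for every even $n$. In particular, a single tilt of a hereditary module category can be noetherian of any finite Krull dimension.

Earlier work on this question concerns special classes of algebras. Cotilting modules over tame hereditary algebras are classified in \cite{BK}, and their hearts over the Kronecker algebra are studied in \cite{Ra}. For canonical algebras and weighted curves, see \cite{RR,KL}. We are not aware of a previous classification of the $\Sigma$-pure-injective cosilting modules over any wild quiver. General parametrisations of cosilting modules by subsets of a Ziegler spectrum are given in \cite{ALS,Sch}, and large silting objects attached to weights are constructed in \cite{LZ}. The idea that integrality of a stability function forces a heart to be noetherian is due to Abramovich and Polishchuk \cite[Proposition 5.0.1]{AP}, and it accounts for the case $m=0$ of (3)$\Rightarrow$(1). Our main point is the converse, namely that the noetherian condition produces the weights and the algebras.

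Demonet conjectured that the $g$-vector fan of a $\tau$-tilting infinite algebra always misses a lattice point \cite[Question 3.49]{De}. By the theorem, this says exactly that every such algebra has a large $\Sigma$-pure-injective cosilting module. We do not settle the conjecture, nor do we treat cosilting complexes with more than two terms.

Section 2 collects the facts we need on hearts, cosilting modules and weights. In Section 3 we attach a canonical weight to each noetherian heart and prove the classification. Section 4 contains the applications to indecomposable summands, to the $g$-vector fan and to hereditary algebras.

\section{Preliminaries}
\subsection{Setup and notation}
We fix an algebraically closed field $k$ and put $D=\Hom_k(-,k)$. Algebras are finite dimensional over $k$, and $A$ is a nonzero algebra with $n$ simple modules. We write $\fmod(A)$ for the category of finite dimensional right $A$-modules, $K_0(A)$ for its Grothendieck group and $\mathsf{D}^b(A)$ for its bounded derived category. Subcategories are full and closed under isomorphisms. If $A\to B$ is an epimorphism of algebras, not necessarily surjective, restriction of scalars identifies $\fmod(B)$ with a subcategory of $\fmod(A)$ closed under kernels and cokernels. The case $B=0$ is allowed.

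An abelian category is \textbf{noetherian} if all its objects are noetherian, and it is a \textbf{length category} if all its objects have finite length.

\subsection{Torsion pairs and their hearts}
Let $(\Tcal,\Fcal)$ be a torsion pair in $\fmod(A)$, with torsion radical $t$. Its \textbf{heart} is
$$\Hcal(\Tcal)=\{X\in\mathsf{D}^b(A): H^0(X)\in\Fcal,\ H^1(X)\in\Tcal,\ H^i(X)=0\text{ for }i\neq 0,1\}.$$
By \cite{HRS}, this is the heart of a bounded t-structure, so its Grothendieck group is $K_0(A)$. Moreover, $(\Fcal,\Tcal[-1])$ is a torsion pair in $\Hcal(\Tcal)$, and the torsion part of $X$ is $H^0(X)$. In particular, inside $\Hcal(\Tcal)$ the class $\Fcal$ is closed under quotients and the class $\Tcal[-1]$ is closed under subobjects.

\begin{lemma}\label{basic}
The following statements hold in $\Hcal=\Hcal(\Tcal)$.
\begin{enumerate}
\item A map $g$ between modules in $\Fcal$ is an epimorphism in $\Hcal$ if and only if $\Coker g\in\Tcal$. If $g$ is a monomorphism in $\Hcal$, then it is injective. If $g$ is injective, then its kernel in $\Hcal$ is $t(\Coker g)[-1]$.
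\item For a map $g$ between modules in $\Tcal$, the map $g[-1]$ is a monomorphism in $\Hcal$ if and only if $\Ker g\in\Fcal$.
\item Every nonzero object has a nonzero subobject in $\Tcal[-1]$ or a simple subobject in $\Fcal$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1) and (2) are read off from the cone of $g$, which has cohomology $\Ker g$ in degree $-1$ and $\Coker g$ in degree $0$.

For (3), let $X\neq 0$ have no nonzero subobject in $\Tcal[-1]$. Then $H^0(X')\neq 0$ for every nonzero subobject $X'$ of $X$. Choose a nonzero subobject $Y\in\Fcal$ of $X$ of least dimension over $k$. If $X'$ is a nonzero subobject of $Y$, then $H^0(X')\to Y$ is injective by (1), hence bijective. Thus $X'=Y$, and $Y$ is simple.
\end{proof}

We call the torsion class $\Tcal$ \textbf{noetherian} if $\Hcal(\Tcal)$ is noetherian. This can be tested on modules by a finite dimensional form of the Reiten--Ringel condition used in \cite{CMT}.

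\begin{lemma}\label{chains}
The torsion class $\Tcal$ is noetherian if and only if every chain $Y_0\subseteq Y_1\subseteq\cdots$ of modules in $\Fcal$ with all factors $Y_{i+1}/Y_i$ in $\Tcal$ is eventually constant.
\end{lemma}
\begin{proof}
The inclusions in such a chain are epimorphisms in $\Hcal(\Tcal)$, so the condition is necessary.

Assume that it holds, and let $X_0\to X_1\to\cdots$ be epimorphisms in $\Hcal(\Tcal)$. We must show that almost all of them are invertible. The maps $H^1(X_i)\to H^1(X_{i+1})$ are surjective, so we may assume that they are bijective. Put $Y_i=H^0(X_i)$. The cokernel of $Y_i\to Y_{i+1}$ is then $H^1$ of the kernel of $X_i\to X_{i+1}$. Hence $Y_i\to Y_{i+1}$ is an epimorphism in $\Hcal(\Tcal)$, and $\Coker(Y_i\to Y_j)\in\Tcal$ for all $i\leq j$.

Let $Y$ be the direct limit of the modules $Y_i$ and let $Y_i'$ be the image of $Y_i$ in $Y$. For $j\gg i$, the image of $Y_i$ in $Y_j$ maps isomorphically onto $Y_i'$, so $Y_i'\in\Fcal$. The factor $Y'_{i+1}/Y_i'$ is a quotient of $\Coker(Y_i\to Y_{i+1})$, so it lies in $\Tcal$. By assumption, $Y=Y_i'$ for some $i$. For $j\gg i$, the image of $Y_i$ in $Y_j$ is therefore a direct summand, and its complement lies in $\Tcal\cap\Fcal=0$. Thus $Y_j\to Y$ is invertible for all large $j$, and so is $X_j\to X_{j+1}$.
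\end{proof}

\subsection{Cosilting modules}
A module $C$, possibly of infinite dimension, is \textbf{cosilting} if $C=H^0(\sigma)$ for a cosilting object $\sigma$ of the unbounded derived category which is a complex of injective modules in degrees $0$ and $1$. Two cosilting modules are \textbf{equivalent} if they cogenerate the same class; they then have the same class $\Prod(C)$ of direct summands of products of copies of $C$. We denote by $\Gcal_C$ the heart of the t-structure of $\sigma$, and we put
$$\Tcal_C=\{M\in\fmod(A):\Hom_A(M,C)=0\}.$$

\begin{theorem}\cite{ALS,Sa,AIR,KY}\label{known}
The assignment $C\mapsto\Tcal_C$ is a bijection from equivalence classes of cosilting modules to torsion classes in $\fmod(A)$. It has the following properties.
\begin{enumerate}
\item $\Gcal_C$ is a locally coherent Grothendieck category, with $\Hcal(\Tcal_C)$ as its category of finitely presented objects.
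\item The indecomposable injective objects of $\Gcal_C$ correspond bijectively to the indecomposable modules in $\Prod(C)$ together with the indecomposable injective modules $I$ such that $\Hom_A(C,I)=0$.
\item $C$ is equivalent to a finite dimensional module if and only if $\Tcal_C$ is functorially finite, if and only if $\Hcal(\Tcal_C)$ is a length category.
\end{enumerate}
\end{theorem}

Recall that $C$ is \textbf{$\Sigma$-pure-injective} if all direct sums of copies of $C$ are pure-injective. This property is inherited by the modules in $\Prod(C)$, so it only depends on the equivalence class of $C$. The next result is essentially due to \cite{CMT}.

\begin{proposition}\label{sigma}
A cosilting module $C$ is $\Sigma$-pure-injective if and only if $\Gcal_C$ is locally noetherian, if and only if $\Tcal_C$ is noetherian.
\end{proposition}
\begin{proof}
The last two conditions agree by Theorem \ref{known}(1). For cotilting modules, the first two agree by \cite[Theorem 3.3]{CMT}. In general, $C$ is a cotilting module over $A/\mathrm{Ann}(C)$ by \cite[Section 3]{An}. Passing to this quotient affects neither $\Sigma$-pure-injectivity nor the condition in Lemma \ref{chains}.
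\end{proof}

\subsection{Weights}\label{weights}
A \textbf{weight} of $A$ is a homomorphism $\theta\colon K_0(A)\to\mathbb{Z}$. Following \cite{BKT}, it defines two torsion pairs $(\Tcal_\theta,\overline{\Fcal}_\theta)$ and $(\overline{\Tcal}_\theta,\Fcal_\theta)$ in $\fmod(A)$, where
\begin{align*}
\Tcal_\theta&=\{M:\theta(N)>0\text{ for all quotients }N\neq0\}, &
\overline{\Fcal}_\theta&=\{M:\theta(L)\leq0\text{ for all submodules }L\},\\
\overline{\Tcal}_\theta&=\{M:\theta(N)\geq0\text{ for all quotients }N\}, &
\Fcal_\theta&=\{M:\theta(L)<0\text{ for all submodules }L\neq0\}.
\end{align*}
The modules in $\Wcal_\theta=\overline{\Tcal}_\theta\cap\overline{\Fcal}_\theta$ are called \textbf{$\theta$-semistable} \cite{Ki}. This subcategory is closed under kernels, cokernels and extensions. It is a length category, and its simple objects are the \textbf{$\theta$-stable} modules.

We say that $\theta$ is \textbf{compatible} with a torsion pair $(\Tcal,\Fcal)$ if $\theta\geq0$ on $\Tcal$ and $\theta\leq0$ on $\Fcal$, that is, if $\Tcal_\theta\subseteq\Tcal\subseteq\overline{\Tcal}_\theta$. In this case $-\theta$ is an additive function on $\Hcal(\Tcal)$ with values in $\mathbb{Z}_{\geq0}$. Therefore
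$$\Scal_\theta=\{X\in\Hcal(\Tcal):\theta(X)=0\}=\{X\in\Hcal(\Tcal):H^0(X),H^1(X)\in\Wcal_\theta\}$$
is a Serre subcategory, and $\Hcal(\Tcal)/\Scal_\theta$ is a length category.

The Euler pairing identifies weights with classes of perfect complexes. The \textbf{$g$-vector fan} is the union of the cones spanned by the classes of the indecomposable summands of the compact two-term silting complexes.

\begin{lemma}\label{fan}
A weight $\theta$ lies in the $g$-vector fan if and only if $\Hcal(\Tcal_\theta)$ is a length category.
\end{lemma}
\begin{proof}
If $\theta$ lies in the fan, then $\Tcal_\theta$ is functorially finite by \cite{Yu,BST}; see also \cite[Section 3]{As}. Conversely, if $\Hcal(\Tcal_\theta)$ is a length category, then $\Hcal(\Tcal_\theta)[1]$ is the heart of a compact two-term silting complex. The classes of its indecomposable summands form the basis dual to the classes of the simple objects \cite{KY}. Since $\theta\geq0$ on $\Hcal(\Tcal_\theta)[1]$, the coordinates of $\theta$ in this basis are nonnegative.
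\end{proof}

\section{The classification of noetherian hearts}
The classification proceeds by induction on Krull dimension. We first show that this dimension is finite and use its top layer to define a weight. We then show that the part of the torsion class on which the weight vanishes lives over a finite dimensional algebra.

\subsection{Krull dimension and the canonical weight}
Let $\Acal$ be a noetherian abelian category. Following \cite[Chapitre IV]{Ga}, put $\Acal_{-1}=0$, and for $e\geq0$ let $\Acal_e$ be the Serre subcategory of objects having finite length in $\Acal/\Acal_{e-1}$. The \textbf{Krull dimension} of an object, or of a subcategory, is the least $e$ such that $\Acal_e$ contains it, and it is infinite if there is no such integer.

An object $X$ lies in $\Acal_e$ if and only if, in each descending chain of subobjects of $X$, almost all factors lie in $\Acal_{e-1}$. Two consequences follow by induction on $e$. First, $\Kdim X$ depends only on the lattice of subobjects of $X$. Second, $\Kdim X\leq\Kdim F(X)$ whenever $F$ is a faithful exact functor between noetherian categories.

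\begin{lemma}\label{detect}
Let $\Tcal$ be noetherian. An object of $\Hcal=\Hcal(\Tcal)$ of finite Krull dimension $e\geq1$ has a subquotient of Krull dimension $e$ in $\Tcal[-1]$.
\end{lemma}
\begin{proof}
Factor out the largest subobject lying in $\Hcal_{e-1}$. The result is nonzero, and all its nonzero subobjects have Krull dimension $e$. None of them is simple, so Lemma \ref{basic}(3) applies.
\end{proof}

\begin{proposition}\label{finite}
If $\Tcal$ is noetherian, then $\Hcal=\Hcal(\Tcal)$ has finite Krull dimension.
\end{proposition}
\begin{proof}
Put $J=t(DA)$. Every $Z\in\Tcal$ is a submodule of a finite power of $J$. By Lemma \ref{basic}(2), $Z[-1]$ is then a subobject of a finite power of $J[-1]$. Let $J_e$ be the largest subobject of $J[-1]$ lying in $\Hcal_e$.

Suppose that $\Hcal_{e-1}\neq\Hcal$, where $e\geq1$. The nonzero noetherian category $\Hcal/\Hcal_{e-1}$ has a simple object, so $\Hcal$ has an object of Krull dimension $e$. By Lemma \ref{detect}, it has one of the form $Z[-1]$ with $Z\in\Tcal$. This object embeds in a finite power of $J_e$, whence $J_e\neq J_{e-1}$. As $J[-1]$ is noetherian, this can only happen for finitely many $e$.
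\end{proof}

\begin{definition}
Let $\Tcal$ be noetherian and let $d$ be the Krull dimension of $\Hcal=\Hcal(\Tcal)$. The \textbf{canonical weight} of $\Tcal$ is the weight $\theta$ for which $-\theta(X)$ is the length of $X$ in $\Hcal/\Hcal_{d-1}$, for all $X$ in $\Hcal$.
\end{definition}

By construction, the canonical weight is nonzero, it is compatible with $\Tcal$, and $\Scal_\theta=\Hcal_{d-1}$.

\subsection{Admissible triples}
The following data describe one step of the induction.

\begin{definition}
An \textbf{admissible triple} $(\theta,B,\Ucal)$ over $A$ consists of a weight $\theta$ of $A$, an epimorphism of algebras $A\to B$ and a torsion class $\Ucal$ in $\fmod(B)$ such that
\begin{enumerate}
\item every simple $B$-module is $\theta$-stable as an $A$-module;
\item $DB\in\Ucal$;
\item $\Ext^1_A(\Ucal,DB)=0$.
\end{enumerate}
\end{definition}

Like (2), condition (3) concerns a single finite dimensional module. Indeed, $\Hom_A(-,DB)$ is exact on $\fmod(B)$, so $\Ext^1_A(-,DB)$ is left exact there and is represented by the $B$-module $\Ext^1_A(B,DB)$. Condition (3) asks for this module to be torsion-free with respect to $\Ucal$.

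Part (3) of the next lemma is an instance of the description of wide intervals in \cite{AsP}.

\begin{lemma}\label{triple}
Let $(\theta,B,\Ucal)$ be an admissible triple, and let $\Vcal$ be the torsion-free class of $\Ucal$ in $\fmod(B)$.
\begin{enumerate}
\item $\fmod(B)$ is contained in $\Wcal_\theta$, and it is closed under subobjects and quotients in $\Wcal_\theta$.
\item If $0\to X\to E\to Z\to0$ is exact in $\fmod(A)$ with $X\in\fmod(B)$ and $Z\in\Ucal$, then $E\in\fmod(B)$.
\item $\Tcal=\Tcal_\theta*\Ucal$ is a torsion class with which $\theta$ is compatible, and $\Tcal\cap\Wcal_\theta=\Ucal$. Its torsion-free class $\Fcal$ satisfies $\Fcal\cap\fmod(B)=\Vcal$ and contains every $\theta$-stable module outside $\fmod(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A composition series of $X\in\fmod(B)$ has $\theta$-stable factors, so $X\in\Wcal_\theta$. Let $L\neq0$ be a $\theta$-semistable $A$-submodule of $X$, and let $S\subseteq L$ be $\theta$-stable. Then $S$ is isomorphic to one of these factors, and so it is a $B$-submodule of $X$. By induction on the dimension, $L/S$ is a $B$-submodule of $X/S$. Hence $L$ and $X/L$ are $B$-modules.

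(2) Embed $X$ in a finite power $I$ of $DB$. The pushout of the sequence along $X\to I$ splits, which gives an exact sequence $0\to E\to I\oplus Z\to I/X\to0$. Thus $E$ is the kernel of a map between $B$-modules.

(3) By (1) and (2), $\Ucal$ is closed under quotients and extensions in the length category $\Wcal_\theta$. It is therefore part of a torsion pair $(\Ucal,\Vcal')$ in $\Wcal_\theta$. Every module has a filtration with factors in $\Tcal_\theta$, $\Wcal_\theta$ and $\Fcal_\theta$, from bottom to top, and hence one with factors in $\Tcal_\theta$, $\Ucal$, $\Vcal'$ and $\Fcal_\theta$. There are no nonzero maps from any of these four classes to a later one. So $(\Tcal_\theta*\Ucal,\Vcal'*\Fcal_\theta)$ is a torsion pair, with $\Tcal_\theta\subseteq\Tcal\subseteq\overline{\Tcal}_\theta$, $\Tcal\cap\Wcal_\theta=\Ucal$ and $\Fcal\cap\Wcal_\theta=\Vcal'$. Clearly $\Vcal'\cap\fmod(B)=\Vcal$. Finally, a $\theta$-stable module lies in $\Ucal$ or in $\Vcal'$, which gives the last claim.
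\end{proof}

In the situation of the lemma, restriction of scalars induces an exact functor
$$\iota\colon\Hcal(\Ucal)\longrightarrow\Scal_\theta\subseteq\Hcal(\Tcal),$$
where $\Hcal(\Ucal)$ is formed over $B$. It sends nonzero objects to nonzero objects, so it is faithful.

\begin{lemma}\label{lattices}
Let $(\theta,B,\Ucal)$ be an admissible triple and $\Tcal=\Tcal_\theta*\Ucal$. If $X$ lies in $\Ucal[-1]$ or in $\Vcal$, then $\iota$ identifies the lattices of subobjects of $X$ in $\Hcal(\Ucal)$ and in $\Hcal(\Tcal)$.
\end{lemma}
\begin{proof}
Let $Z\in\Ucal$. A subobject of $Z[-1]$ in $\Hcal(\Tcal)$ lies in $\Tcal[-1]\cap\Scal_\theta=\Ucal[-1]$. By Lemma \ref{basic}(2), in both hearts the subobjects are thus given by the maps $Z'\to Z$ in $\Ucal$ with kernel in $\Vcal$.

Now let $Y\in\Vcal$, and let $g\colon Y\to Y'$ be an epimorphism in $\Hcal(\Tcal)$. Then $Y'\in\Fcal\cap\Wcal_\theta$. The image of the module map $g$ is a $B$-module by Lemma \ref{triple}(1), and its cokernel lies in $\Tcal\cap\Wcal_\theta=\Ucal$. By Lemma \ref{triple}(2), $Y'$ is a $B$-module. In both hearts the quotients of $Y$ are thus given by the maps $Y\to Y'$ in $\Vcal$ with cokernel in $\Ucal$.
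\end{proof}

\begin{proposition}\label{ascent}
Let $(\theta,B,\Ucal)$ be an admissible triple. Then $\Tcal=\Tcal_\theta*\Ucal$ is noetherian if and only if $\Ucal$ is noetherian. In this case
$$\Kdim\Hcal(\Ucal)\leq\Kdim\Scal_\theta\leq\max\{\Kdim\Hcal(\Ucal),0\}\quad\text{and}\quad\Kdim\Hcal(\Tcal)\leq\Kdim\Scal_\theta+1.$$
\end{proposition}
\begin{proof}
We use Lemma \ref{chains}. Since $\Ucal\subseteq\Tcal$ and $\Vcal\subseteq\Fcal$, if $\Tcal$ is noetherian then so is $\Ucal$.

Conversely, let $\Ucal$ be noetherian and let $Y_0\subseteq Y_1\subseteq\cdots$ be a chain in $\Fcal$ with factors in $\Tcal$. The integers $\theta(Y_i)$ are nondecreasing and at most zero, so we may assume that they are all equal. The modules $Z_i=Y_i/Y_0$ and $Z_{i+1}/Z_i$ then lie in $\Tcal\cap\Wcal_\theta=\Ucal$.

Embed $Y_0$ in a finite dimensional injective module $E$, and extend this embedding successively to maps $h_i\colon Y_i\to E$. They induce compatible maps $g_i\colon Z_i\to E/Y_0$ with $\Ker g_i\cong\Ker h_i\in\Fcal$. Consider the adjoint $B$-linear maps
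$$g_i'\colon Z_i\longrightarrow\Hom_A(B,E/Y_0).$$
Their kernels $K_i$ form an ascending chain. Since $K_i\subseteq\Ker g_i$, we have $K_i\in\Fcal\cap\fmod(B)=\Vcal$. The images of the $g_i'$ form an ascending chain in a finite dimensional space. Once this chain is constant, we have $K_{i+1}/K_i\cong Z_{i+1}/Z_i\in\Ucal$. As $\Ucal$ is noetherian, these factors vanish for large $i$, and so do the factors $Y_{i+1}/Y_i$. Hence $\Tcal$ is noetherian.

The first inequality holds because $\iota$ is faithful and exact. If $\Kdim\Scal_\theta\geq1$, then by Proposition \ref{finite} and Lemma \ref{detect} this dimension is attained by an object of $\Tcal[-1]\cap\Scal_\theta=\Ucal[-1]$. The second inequality thus follows from Lemma \ref{lattices}. The third holds because $\Hcal(\Tcal)/\Scal_\theta$ is a length category.
\end{proof}

The category $\Wcal_\theta$ often has infinitely many simple objects and no nonzero injective ones. The key step is to show that a noetherian torsion class only meets a part of $\Wcal_\theta$ which is a module category.

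\begin{proposition}\label{descent}
Let $\Tcal$ be a noetherian torsion class and $\theta$ a compatible weight. Then there is an admissible triple $(\theta,B,\Ucal)$ with $\Tcal=\Tcal_\theta*\Ucal$. The subcategories $\Ucal$ and $\fmod(B)$ of $\fmod(A)$ are determined by $\Tcal$ and $\theta$.
\end{proposition}
\begin{proof}
Put $\Ucal=\Tcal\cap\Wcal_\theta$. The quotient of a module in $\Tcal$ by its largest submodule in $\Tcal_\theta$ lies in $\Tcal\cap\overline{\Fcal}_\theta=\Ucal$. Hence $\Tcal=\Tcal_\theta*\Ucal$.

Let $J=t(DA)$. Being noetherian, $J[-1]$ has a largest subobject in $\Scal_\theta$, and this is of the form $I[-1]$ with $I\in\Ucal$. The composite $I\to J\to DA$ defines a natural transformation
$$\eta\colon\Hom_A(-,I)\longrightarrow\Hom_A(-,DA)\cong D.$$
For $Z\in\Ucal$, every map $Z\to DA$ factors through $J$, and every map $Z[-1]\to J[-1]$ has its image in $\Scal_\theta$. So $\eta$ is invertible on $\Ucal$. This has two consequences. First, every $Z\in\Ucal$ embeds in a finite power of $I$, since it embeds in one of $DA$. Second, $\Ext_A^1(\Ucal,I)=0$: if $0\to I\to E\to Z\to0$ is exact with $Z\in\Ucal$, then $E\in\Ucal$, and $\Hom_A(E,I)\to\Hom_A(I,I)$ is identified with the surjection $DE\to DI$.

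Let $\Bcal$ consist of the $\theta$-semistable modules that embed in a finite power of $I$. It contains $\Ucal$, and it is closed under finite direct sums and under subobjects in $\Wcal_\theta$. It is also closed under quotients in $\Wcal_\theta$: if $L\subseteq X\subseteq I^r$ are $\theta$-semistable, then $X/L$ is a submodule of $I^r/L\in\Ucal$. Thus $\Bcal$ is an exact abelian subcategory of $\fmod(A)$ whose simple objects are $\theta$-stable.

Every $X\in\Bcal$ fits into an exact sequence $0\to X\to I^r\to Z\to0$ with $Z\in\Ucal$. Both $\Hom_A(-,I)$ and $D$ leave this sequence exact, so $\eta$ is invertible on all of $\Bcal$. In particular, $I$ is an injective cogenerator of $\Bcal$. With $B=\End_A(I)$, we obtain an equivalence
$$D\Hom_A(-,I)\colon\Bcal\longrightarrow\fmod(B)$$
which sends $I$ to $DB$ and, by means of $\eta$, commutes with the forgetful functors to vector spaces. The endomorphisms of the forgetful functor of $\fmod(B)$ are the multiplications by elements of $B$. The action of $A$ therefore gives a homomorphism $A\to B$, and restriction along it is an equivalence from $\fmod(B)$ to $\Bcal$. As restriction is fully faithful, the multiplication map $B\otimes_AB\to B$ is invertible, that is, $A\to B$ is an epimorphism. The class $\Ucal$ is closed under quotients and extensions in $\Bcal$, so $(\theta,B,\Ucal)$ is admissible.

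For any admissible triple with $\Tcal=\Tcal_\theta*\Ucal$, Lemma \ref{triple} gives $\Ucal=\Tcal\cap\Wcal_\theta$. Since $DB\in\Ucal$, it also shows that $\fmod(B)$ consists of the $\theta$-semistable submodules of modules in $\Ucal$. This proves uniqueness.
\end{proof}

\subsection{Towers}
It remains to iterate the construction.

\begin{definition}
A \textbf{tower} of length $m\geq0$ over $A$ consists of epimorphisms of nonzero algebras $A=A_0\to\cdots\to A_m$ and weights $\theta_i$ of $A_i$ with the following property. If we put
$$\Tcal_m=\Tcal_{\theta_m}\quad\text{and}\quad\Tcal_{i-1}=\Tcal_{\theta_{i-1}}*\Tcal_i\subseteq\fmod(A_{i-1}),$$
then $(\theta_{i-1},A_i,\Tcal_i)$ is an admissible triple over $A_{i-1}$ for $1\leq i\leq m$. We call $\Tcal_0$ the \textbf{torsion class of the tower}.
\end{definition}

There is no need to check that the $\Tcal_i$ are torsion classes, as this follows from Lemma \ref{triple}(3) by descending induction. The definition thus amounts to the conditions stated in the introduction. Note also that $(\theta,0,0)$ is an admissible triple for every weight $\theta$.

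\begin{theorem}\label{main}
The following conditions are equivalent for a cosilting $A$-module $C$.
\begin{enumerate}
\item $C$ is $\Sigma$-pure-injective;
\item $\Gcal_C$ is locally noetherian and $d=\Kdim\Hcal(\Tcal_C)$ is finite;
\item $\Tcal_C$ is the torsion class of a tower.
\end{enumerate}
In this case there is, up to isomorphism, exactly one tower with torsion class $\Tcal_C$ in which each $\theta_i$ is the canonical weight of $\Tcal_i$. Its length $m$ satisfies $m\leq d\leq m+1$.
\end{theorem}
\begin{proof}
(1)$\Leftrightarrow$(2): Combine Propositions \ref{sigma} and \ref{finite}.

(3)$\Rightarrow$(2): Consider a tower of length $m$. By Proposition \ref{ascent} for the triple $(\theta_m,0,0)$, the heart $\Hcal(\Tcal_m)$ is noetherian of Krull dimension at most $1$. Repeated use of the same proposition shows that $\Hcal(\Tcal_i)$ is noetherian of Krull dimension at most $m+1-i$. In particular, $d\leq m+1$.

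(2)$\Rightarrow$(3): By induction on $d$, for all algebras at once, we construct a tower of length at most $d$ with canonical weights. Let $\theta$ be the canonical weight of $\Tcal_C$, and let $(\theta,B,\Ucal)$ be given by Proposition \ref{descent}. If $B=0$, then $\Tcal_C=\Tcal_\theta$ comes from a tower of length $0$. Otherwise, Proposition \ref{ascent} shows that $\Ucal$ is noetherian and that
$$0\leq\Kdim\Hcal(\Ucal)\leq\Kdim\Scal_\theta=d-1.$$
By induction, $\Ucal$ is the torsion class of a tower over $B$ of length at most $d-1$ with canonical weights. Placing $A$ and $\theta$ in front of it gives the required tower.

Uniqueness follows from the last statement of Proposition \ref{descent}, since an epimorphism $A\to B$ is determined up to isomorphism by the subcategory $\fmod(B)$.
\end{proof}

The stable modules of a weight usually vary in continuous families. The next corollary shows that no continuous parameter survives in a tower.

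\begin{corollary}\label{countable}
Up to equivalence, $A$ has only countably many $\Sigma$-pure-injective cosilting modules.
\end{corollary}
\begin{proof}
In an admissible triple $(\theta,B,\Ucal)$ we have $\Ext^1_A(DB,DB)=0$. A module without self-extensions has an open orbit in its module variety by Voigt's lemma \cite{Ga2}, so there are only finitely many such modules in each dimension. The $A$-module $DB$ determines $\fmod(B)$, which consists of the kernels of the maps between finite powers of $DB$. Hence there are countably many possibilities for $\theta$ and for $A\to B$. By induction on $m$, every algebra has only countably many towers of length $m$, up to isomorphism.
\end{proof}

\section{Applications}
We now describe the indecomposable summands of the module attached to a tower, and we decide when large $\Sigma$-pure-injective cosilting modules exist. We then make the classification explicit for quivers.

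\subsection{Indecomposable summands}
A \textbf{point} of a noetherian abelian category $\Acal$ is an isomorphism class of indecomposable injective objects of its ind-completion. Equivalently, it is a class of uniform objects of $\Acal$, two of them being identified when they have isomorphic nonzero subobjects. The points of a length category are its simple objects. For a Serre subcategory $\Scal$, the set of points of $\Acal$ is the disjoint union of those of $\Scal$ and of $\Acal/\Scal$; see \cite[Chapitres III and IV]{Ga}.

A $\Sigma$-pure-injective cosilting module $C$ is a direct sum of indecomposable modules. By Theorem \ref{known}(2), listing the points of $\Hcal(\Tcal_C)$ amounts to listing the indecomposable modules in $\Prod(C)$, together with the indecomposable injective modules receiving no nonzero map from $C$.

\begin{theorem}\label{spectrum}
Let $\Tcal$ be the torsion class of a tower of length $m$, and put $A_{m+1}=0$. Let $s_i$ be the corank of the subgroup of $K_0(A_i)$ generated by the $\theta_i$-stable modules. Then the points of $\Hcal(\Tcal)$ are the following, for $0\leq i\leq m$:
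\begin{itemize}
\item one point for each $\theta_i$-stable $A_i$-module, up to isomorphism, that is not an $A_{i+1}$-module;
\item $s_i$ further points.
\end{itemize}
\end{theorem}
\begin{proof}
Write $(\theta,B,\Ucal)$ for $(\theta_0,A_1,\Tcal_1)$, with $\Ucal=0$ if $m=0$. The image of the Grothendieck group of $\Scal_\theta$ in $K_0(A)$ is the subgroup generated by $\Wcal_\theta$. The quotient by this subgroup is the Grothendieck group of the length category $\Hcal(\Tcal)/\Scal_\theta$, which therefore has $s_0$ simple objects.

Let $\Ecal$ be a set of representatives of the $\theta$-stable modules outside $\fmod(B)$. For $S\in\Ecal$ and $X\in\Scal_\theta$, let $\mu_S(X)$ be the multiplicity of $S$ as a composition factor of $H^0(X)$ in $\Wcal_\theta$. Since $H^1(X)$ is a $B$-module, the long exact cohomology sequence shows that $\mu_S$ is additive. Let $\Scal'\subseteq\Scal_\theta$ be the Serre subcategory on which all $\mu_S$ vanish. The function $\sum_S\mu_S$ shows that $\Scal_\theta/\Scal'$ is a length category. By Lemma \ref{triple}(3), the modules in $\Ecal$ are objects of $\Scal_\theta$, and the functions $\mu_S$ show that they are simple and pairwise non-isomorphic in $\Scal_\theta/\Scal'$.

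There are no other simple objects in this quotient. Indeed, as $\Ucal[-1]\subseteq\Scal'$, a simple object is represented by some $Y\in\Fcal\cap\Wcal_\theta$. Choose a minimal $\theta$-semistable submodule $Y'$ of $Y$ outside $\Scal'$. There is an exact sequence $0\to Y''\to Y'\to S\to0$ in $\Fcal$ with $Y''\in\Scal'$ and $S\in\Ecal$. By Lemma \ref{basic}(1), the kernel of $Y'\to Y$ in the heart lies in $\Ucal[-1]$. Hence $Y\cong Y'\cong S$ in $\Scal_\theta/\Scal'$.

By induction on $m$, it is now enough to show that $\iota$ identifies the points of $\Hcal(\Ucal)$ with those of $\Scal'$. By Lemma \ref{basic}(3), a point of either category is represented by a uniform object in $\Ucal[-1]$ or by a simple object concentrated in degree zero, and not by both. The points of the first kind agree by Lemma \ref{lattices}. By the same lemma, a module in $\Vcal$ is simple in $\Hcal(\Ucal)$ if and only if it is simple in $\Scal'$. Finally, let $Y\in\Fcal$ be any simple object of $\Scal'$. A $\theta$-stable submodule $S$ of $Y$ lies in $\Fcal\cap\fmod(B)=\Vcal$, and $S\to Y$ is an epimorphism in $\Hcal(\Tcal)$. So $Y\in\Vcal$, again by Lemma \ref{lattices}.
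\end{proof}

\subsection{Lattice points outside the $g$-vector fan}
A tower may start with a weight in the fan and still give a large cosilting module. This does not happen for the canonical weight.

\begin{proposition}\label{outside}
If $\Tcal$ is noetherian and $\Kdim\Hcal(\Tcal)\geq1$, then the canonical weight $\theta$ of $\Tcal$ lies outside the $g$-vector fan.
\end{proposition}
\begin{proof}
Take an object of $\Hcal(\Tcal)$ on which $\theta$ is nonzero, and factor out a subobject that is maximal such that $\theta$ is nonzero on the quotient $X$. Then $\theta$ takes the same nonzero value on all nonzero subobjects of $X$. Since $\Kdim\Hcal(\Tcal)\geq1$, the weight $\theta$ vanishes on simple objects, so $X$ has no simple subobject.

By Lemma \ref{basic}(3), every nonzero subobject of $X$ thus has a proper nonzero subobject $Z[-1]$ with $Z\in\Tcal$. As $\theta(Z)>0$, the largest submodule of $Z$ in $\Tcal_\theta$ is nonzero, and by Lemma \ref{basic}(2) we may replace $Z$ by it. We obtain an infinite strictly descending chain of subobjects $Z_i[-1]$ of $X$ with $Z_i\in\Tcal_\theta$. The kernels of the module maps $Z_{i+1}\to Z_i$ lie in $\Fcal\subseteq\overline{\Fcal}_\theta$, so this is also a strictly descending chain in $\Hcal(\Tcal_\theta)$. Now apply Lemma \ref{fan}.
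\end{proof}

\begin{corollary}\label{E-finite}
The algebra $A$ has a large $\Sigma$-pure-injective cosilting module if and only if some weight lies outside its $g$-vector fan. In this case, $A$ has infinitely many pairwise orthogonal bricks of the same finite dimension.
\end{corollary}
\begin{proof}
By Theorem \ref{known}(3), a $\Sigma$-pure-injective cosilting module is large exactly when its heart has positive Krull dimension. Such a module gives a weight outside the fan by Proposition \ref{outside}. Conversely, for a weight $\theta$ outside the fan, the cosilting module of $\Tcal_\theta$ is $\Sigma$-pure-injective by Theorem \ref{main} and large by Lemma \ref{fan}. For the last statement, Mousavand and Paquette \cite{MP} have shown that a weight outside the fan yields such a family of bricks.
\end{proof}

\subsection{Hereditary algebras}
Over a hereditary algebra, the epimorphisms in a tower can be replaced by finite sets of exceptional modules. The \textbf{Ext-quiver} of a set $\Ecal$ of pairwise orthogonal bricks has vertex set $\Ecal$ and $\dim\Ext^1_A(S,S')$ arrows from $S$ to $S'$.

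\begin{theorem}\label{hereditary}
Let $A$ be hereditary with $n$ simple modules.
\begin{enumerate}
\item Up to isomorphism, admissible triples over $A$ correspond bijectively to the following data: a weight $\theta$, a finite set $\Ecal$ of isomorphism classes of $\theta$-stable modules whose Ext-quiver $Q$ is acyclic, and a torsion class of representations of $Q$ containing the injective ones. The algebra $B$ is Morita equivalent to the path algebra of $Q$.
\item If $\Tcal$ is a noetherian torsion class, then $\Kdim\Hcal(\Tcal)\leq n/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $(\theta,B,\Ucal)$ be admissible and let $\Ecal$ be the set of simple $B$-modules. We have $\Ext^1_A(DB,DB)=0$, and every $B$-module embeds in a power of $DB$. Since $A$ is hereditary, $\Ext^1_A(-,DB)$ vanishes on $\fmod(B)$. So $(\theta,B,\fmod(B))$ is admissible too, and Lemma \ref{triple}(2) shows that $\fmod(B)$ is closed under extensions. Thus $\fmod(B)$ consists of all modules filtered by $\Ecal$, and $\Ext^1_B$ agrees with $\Ext^1_A$ on it. Hence $B$ is hereditary with quiver $Q$, and $Q$ is acyclic.

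Conversely, a set $\Ecal$ as in the statement can be ordered into an exceptional sequence. The modules filtered by $\Ecal$ form the smallest subcategory containing this sequence and closed under kernels, cokernels and extensions. This subcategory is $\fmod(B)$ for an epimorphism $A\to B$ with $B$ hereditary and finite dimensional; see \cite{CB,GL}. As it is closed under extensions, condition (3) for an admissible triple holds for every $\Ucal$.

(2) We use induction on $n$, and we may assume that $d=\Kdim\Hcal(\Tcal)\geq1$. Let $(\theta,B,\Ucal)$ be the triple given by the canonical weight, and let $\Ecal$ be as in (1). The classes of the modules in $\Ecal$ are linearly independent and are killed by $\theta\neq0$, so $|\Ecal|\leq n-1$.

Suppose that $|\Ecal|=n-1$. Completing the exceptional sequence \cite{CB}, we find an exceptional module $E$ with $\Hom_A(E,\Ecal)=0=\Ext^1_A(E,\Ecal)$. The weight
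$$\xi=\dim\Hom_A(E,-)-\dim\Ext^1_A(E,-)$$
lies in the $g$-vector fan, and the modules in $\Ecal$ are $\xi$-semistable. Thus $\theta=c\xi$ with $c\neq0$. If $c>0$, then $\theta$ lies in the fan. If $c<0$, then $\theta$ vanishes on all submodules, hence on all composition factors, of the modules in $\Ecal$. So it vanishes on $n-1$ simple modules. It is then a multiple of the class of an indecomposable projective module, and again it lies in the fan. Both cases contradict Proposition \ref{outside}.

Hence $|\Ecal|\leq n-2$, which settles the case $d=1$. If $d\geq2$, then $\Kdim\Hcal(\Ucal)=d-1$ by Proposition \ref{ascent}, and the induction hypothesis gives $2(d-1)\leq n-2$.
\end{proof}

We conclude with the complete list for two vertices, and with a family showing that the bound is sharp and that towers of every length are needed.

\begin{example}
Let $A$ be the path algebra of the quiver with two vertices $a,b$ and $r\geq2$ arrows from $a$ to $b$. By the proof of Theorem \ref{hereditary}(2), the torsion class of a large $\Sigma$-pure-injective cosilting module is $\Tcal_\theta$ for a weight $\theta$ outside the fan. The ray of $\theta$ is unique: if two independent weights $\theta,\theta'$ were compatible with the torsion class, then $\Scal_{\theta+\theta'}=0$, and the heart would be a length category. The weights outside the fan are $p\dim M_a-q\dim M_b$ with $p,q>0$ and $p^2+q^2\leq rpq$. So the large $\Sigma$-pure-injective cosilting modules are parametrised by the positive rational numbers $x$ with $x+x^{-1}\leq r$.

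For $r=2$ there is just one, the Reiten--Ringel module considered in \cite[Example 3.4]{AMV}. Here Theorem \ref{spectrum} recovers its summands: one Pr\"ufer module for each simple regular module, and the generic module.
\end{example}

\begin{example}
Let $Q_0$ be the empty quiver. We obtain $Q_d$ from $Q_{d-1}$ by adding two vertices $a,b$, two arrows $\alpha,\beta\colon a\to b$, and arrows $a\to v\to b$ for every vertex $v$ of $Q_{d-1}$. Thus $Q_d$ is acyclic with $2d$ vertices. Put $\theta(M)=\dim M_a-\dim M_b$, and define classes of representations by
$$\Tcal^{(0)}=0,\qquad\Tcal^{(d)}=\Tcal_\theta*\Tcal^{(d-1)}.$$
The weight $\theta$ is positive on nonzero injective representations and negative on nonzero projective ones. As the path algebra is hereditary, the former lie in $\Tcal_\theta$ and the latter in $\Fcal_\theta$. By Theorem \ref{hereditary}(1), applied to the simple representations of $Q_{d-1}$, and by induction, $\Tcal^{(d)}$ is the torsion class of a tower of length $d-1$. It therefore comes from a $\Sigma$-pure-injective cosilting module, which is faithful and hence cotilting. We claim that
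$$\Kdim\Hcal(\Tcal^{(d)})=d.$$

We first show that every weight $\xi$ compatible with $\Tcal^{(d)}$ is a multiple of $\theta$. Let $\pi$ be the arrow $\beta$ or one of the paths $a\to v\to b$. A Kronecker representation $f,g\colon V\to V'$ defines a representation of $Q_d$ with $V$ at $a$, with $V'$ at the other vertices of $\pi$, and with zero elsewhere. Here $\alpha$ acts by $f$, the first arrow of $\pi$ acts by $g$, the second one (if there is one) acts by the identity, and all other arrows act by zero. Let $Z_j$ arise in this way from the indecomposable preinjective representation $k^{j+1}\rightrightarrows k^j$, and let $R$ arise from $f=g=\mathrm{id}_k$.

The representation $Z_j$ is generated at $a$. So any nonzero quotient of $Z_j$ restricts along $\alpha$ and $\pi$ to a nonzero preinjective Kronecker representation, and $Z_j\in\Tcal_\theta$. The representation $R$ is $\theta$-stable and is not supported on $Q_{d-1}$, so it is torsion-free by Lemma \ref{triple}(3). Writing $S_w$ for the simple representation at $w$, we get
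$$\xi(R)\leq0\quad\text{and}\quad\xi(S_a)+j\,\xi(R)=\xi(Z_j)\geq0\quad\text{for all }j\geq0.$$
Hence $\xi(R)=0$. Letting $\pi$ vary gives $\xi(S_a)+\xi(S_b)=0$ and $\xi(S_v)=0$ for all $v$ in $Q_{d-1}$, as required.

In particular, the canonical weight of $\Tcal^{(d)}$ is a nonzero multiple of $\theta$, and so $\Kdim\Hcal(\Tcal^{(d)})=\Kdim\Scal_\theta+1$. The category $\Scal_\theta$ is nonzero, because it contains $R$. By Proposition \ref{ascent} and induction, it has Krull dimension $d-1$, and the claim follows. Since a tower of length $m$ gives a heart of Krull dimension at most $m+1$, no tower of length less than $d-1$ has torsion class $\Tcal^{(d)}$.
\end{example}

\end{document}
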